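\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tq}{\mathtt{q}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
\textbf{\Large Robust Separability from Multi-Invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A multi-invariant $\cZ$ with pairwise distinct replica permutations is known to have modulus one exactly on fully product states. We prove a quantitative form of this criterion. If the permutations have minimum Hamming distance $m$ and the state has geometric entanglement $\epsilon$, then $-\log|\cZ|\ge m\max\{\epsilon/60,\ \epsilon-13\epsilon^{3/2}\}$. The constants do not depend on the local dimensions, the number of parties or the number of replicas, and the leading coefficient $m$ is optimal for every multi-invariant. For the third-order negativity, we find the exact maximum at each $\epsilon\le3/7$ in all dimensions. For mixed states, we show that the convex roof of $1-|\cZ|$ is equivalent to the infidelity with the fully separable states, with optimal constants whenever the replica graph is simple. Finally, we apply the bounds to the R\'enyi multi-entropy.
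\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Replica methods are among the few tools for multipartite entanglement that apply equally to qubits, many-body systems and holographic field theories. Their basic objects are the multi-invariants~\cite{GKS,GHK}. For a normalized pure state of $\tq\ge2$ finite-dimensional parties, these are
\begin{equation}\label{eq:Z}
\cZ(\Psi)=\langle\Psi|^{\otimes N}\Omega_1\Omega_2\cdots\Omega_\tq\ket{\Psi}^{\otimes N}\ ,\qquad \Omega_r\in S_N\ ,
\end{equation}
where $\Omega_r$ acts on the $N$ copies of party $r$. They include the R\'enyi moments, the moments of the partial transpose and the partition functions of the multi-entropy. Some of them give entanglement monotones~\cite{GJK,GJ}, and families of polynomial invariants can detect all mixed-state entanglement~\cite{Fraser}.

Ma and Yuan~\cite{MY} showed that a single multi-invariant already decides full separability. If the $\Omega_r$ are pairwise distinct, then $|\cZ|=1$ if and only if $\Psi$ is fully product, and the convex roof of $1-|\cZ|$ vanishes exactly on fully separable mixed states. The pure-state criterion was also obtained by Carrozza, Chevrier and Lionni~\cite{CCL}. These statements concern exact saturation, which no measurement can establish. They leave open whether $|\cZ|=0.99$ forces a state with many large parties to be anywhere near a product state.

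The natural measure of nearness is the \emph{geometric entanglement}~\cite{WG},
\begin{equation}
\epsilon=1-\omega\ ,\qquad \omega=\max_{\|u_r\|=1}|\langle u_1\otimes\cdots\otimes u_\tq|\Psi\rangle|^2\ .
\end{equation}
For two parties the answer is elementary: $\omega$ is the largest Schmidt weight, so $\omega^2\le\Tr\rho_A^2\le\omega$. For more parties there is no Schmidt decomposition, and the known estimates use \emph{averages} of multi-invariants. The product test of Harrow and Montanaro~\cite{HM} averages the purity over all $2^\tq$ subsystems. Its worst-case acceptance probability was found for $\omega\ge1/2$ by Soleimanifar and Wright~\cite{SW}, and for all $\omega$ by Beckey, Jeronimo and Wu~\cite{BJW}. Many-copy versions average over all local permutations~\cite{Weinbrenner,BHN}. To our knowledge, no dimension-independent estimate has been given for a general \emph{individual} multi-invariant. We supply one here.

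\textbf{Tripartite states.} The first nontrivial example is the third-order negativity, or Kempe invariant~\cite{Kempe,Sudbery},
\begin{equation}\label{eq:I5}
I_5=\Tr\big[(\rho_{BC}^\Gamma)^3\big]\ ,
\end{equation}
which is Eq.~\eqref{eq:Z} with permutations $\mathrm{id}$, $(123)$, $(132)$. We show that $I_5$ is close to $\omega^3$ for weakly entangled states, and we determine the largest possible deviation exactly.

\textbf{Multipartite qudit systems.} In general, the sensitivity of $\cZ$ is governed by one integer, the \emph{replica distance}
\begin{equation}\label{eq:m}
m=\min_{r\ne s}\#\{x:\ \Omega_r(x)\neq\Omega_s(x)\}\ .
\end{equation}
The hypothesis of Ref.~\cite{MY} is $m>0$, which we assume throughout. We call $\cZ$ \emph{simple} if $m=N$. The R\'enyi moments, $I_5$ and the multi-entropy partition functions are all simple. Our main result is that every state satisfies
\begin{equation}\label{eq:main}
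\boxed{\ -\log|\cZ|\ \ge\ m\,\max\Big\{\frac{\epsilon}{60}\ ,\ \epsilon-13\epsilon^{3/2}\Big\}\ ,\ }
\end{equation}
with natural logarithms and $-\log0=+\infty$. Conversely, for every $\cZ$ and every $\epsilon\le1/2$, some state has $-\log|\cZ|\le m(\epsilon+\epsilon^2)$.

\subsection{Summary of Results}

All results hold in arbitrary finite local dimensions.
\begin{itemize}
\item For $\omega\ge4/7$, the maximum of $I_5$ is exactly $\omega^3+\omega\epsilon^2+\frac29\epsilon^3$ (Proposition~\ref{prop:I5}).
\item Swap tests on any family of partitions that separates every pair of parties detect multipartite entanglement, with no loss in the number of parties (Proposition~\ref{prop:swap}).
\item Eq.~\eqref{eq:main} holds for every multi-invariant, and its leading coefficient is optimal (Proposition~\ref{prop:main}).
\item Every simple multi-invariant obeys $\epsilon\le1-|\cZ|\le N\epsilon$, and both constants are optimal (Proposition~\ref{prop:simple}). We also characterize the multi-invariants that must tend to zero with $\omega$ (Proposition~\ref{prop:small}).
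\item The mixed-state criteria of Ref.~\cite{MY} become two-sided estimates of the fidelity with the fully separable states (Proposition~\ref{prop:mixed}).
\end{itemize}

Sec.~\ref{sec:tri} introduces the graphical tools and treats $I_5$. Sec.~\ref{sec:swap} studies swap tests on partitions. Sec.~\ref{sec:qudit} proves the general results, and Sec.~\ref{sec:multi} applies them to the multi-entropy. Sec.~\ref{sec:discussion} lists the remaining questions. Appendix~\ref{app:interp} proves an interpolation inequality used in Sec.~\ref{sec:qudit}.

\section{Robust Criterion for Tripartite Systems}
\label{sec:tri}

We first set up, for any $\tq$, an expansion of $\cZ$ around the closest product state. For $I_5$, this expansion can be summed and optimized in closed form.

\subsection{Replica Graphs and the Loop Expansion}

The \emph{replica graph} has $N$ ket vertices and $N$ bra vertices. An edge of color $r$ joins ket $x$ to bra $\Omega_r(x)$. Placing $\Psi$ on the kets and $\Psi^*$ on the bras and contracting all edges gives $\cZ$. The graph has no parallel edges exactly when $\cZ$ is simple. We use the following standard bound, in which $\|\cdot\|$ is the Euclidean norm.

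\begin{lemma}\label{lem:order}
Place a tensor $W_v$ at each vertex of a finite multigraph without self-loops, and order the vertices. Let $\|W_v\|_\prec$ be the operator norm of $W_v$ as a map from its legs at earlier neighbors to its legs at later neighbors. Then the full contraction has modulus at most
\begin{equation}
\prod_v\|W_v\|_\prec\le\prod_v\|W_v\|\ .
\end{equation}
\end{lemma}
\begin{proof}
The contraction is the composition, in the given order, of the maps $W_v\otimes\mathrm{id}$, where the identity acts on the edges that pass over $v$. The operator norm is submultiplicative and is at most the Euclidean norm.
\end{proof}

Choose local bases so that $\ket{\mathbf 0}=\ket{0\cdots0}$ is a closest product state and $\langle\mathbf 0|\Psi\rangle=\sqrt\omega$. Write $\mathcal H_r=\mathbb C\ket0\oplus\mathcal K_r$. For a set $T$ of parties and any vector $\chi$, let $\chi_T$ be the component of $\chi$ in $\mathcal K_T=\bigotimes_{r\in T}\mathcal K_r$, with the other parties in $\ket0$. Put $a_T=\|\Psi_T\|$. Then
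\begin{equation}\label{eq:canonical}
a_\emptyset=\sqrt\omega\ ,\qquad a_{\{r\}}=0\ ,\qquad \sum_{|T|\ge2}a_T^2=\epsilon\ .
\end{equation}
The middle equation holds because otherwise a rotation of the $r$-th factor would increase the overlap~\cite{CHS,HM}.

Now split the space on each edge as $\mathbb C\ket0\oplus\mathcal K_r$. This writes $\cZ$ as a sum over the subgraphs $H$ formed by the edges that carry $\mathcal K_r$. The empty subgraph contributes $\omega^N$, and a subgraph with a vertex of degree one contributes zero. This is the loop series of Refs.~\cite{CC,Evenbly}. If $H(v)$ is the set of colors of $H$ at $v$, then Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:loop}
|\cZ-\omega^N|\le\sum_{H\ne\emptyset}\prod_v a_{H(v)}\ .
\end{equation}
For qubit states with nonnegative amplitudes in this basis, $\cZ-\omega^N$ equals the right-hand side.

\subsection{Tripartite Pure States}

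\begin{proposition}\label{prop:I5}
Every tripartite pure state with $\omega\ge4/7$ satisfies
\begin{equation}\label{eq:I5bound}
|I_5-\omega^3|\le\omega\epsilon^2+\frac29\epsilon^3\ .
\end{equation}
For each such $\omega$, the resulting upper bound on $I_5$ is attained by
\begin{equation}\label{eq:I5state}
\sqrt\omega\,\ket{000}+\sqrt{\epsilon/3}\,\big(\ket{011}+\ket{101}+\ket{110}\big)\ .
\end{equation}
\end{proposition}
\begin{proof}
Let $w_A=a_{BC}^2$, $w_B=a_{AC}^2$, $w_C=a_{AB}^2$ and $\eta=a_{ABC}^2$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials of the $w_r$, so that $\sigma_1+\eta=\epsilon$. The replica graph is $K_{3,3}$, with the edge $xy$ colored by $y-x \bmod 3$. Its nonempty subgraphs without a vertex of degree one are of three kinds.

\textbf{(i) Four-cycles.} Each of the nine four-cycles has one color on two opposite edges, and each color occurs three times in this role. Their total weight is $3\omega\sigma_2$.

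\textbf{(ii) Copies of $K_{2,3}$.} There are six. In each, the three vertices of degree two miss three different colors. Their total weight is $6\sqrt\omega\,\eta\sqrt{\sigma_3}$.

\textbf{(iii) Complements of matchings.} A removed edge of color $r$ replaces a factor $\eta$ by $w_r$. Matchings with $0$, $1$, $2$ and $3$ edges contribute, respectively, the four terms of
\begin{equation}
\eta^3+3\eta^2\sigma_1+3\eta\Big(\sum_r w_r^2+\sigma_2\Big)+\Big(\sum_r w_r^3+3\sigma_3\Big)=\epsilon^3-3\epsilon\sigma_2+6\sigma_3\ .
\end{equation}

Eq.~\eqref{eq:loop} therefore reads
\begin{equation}
|I_5-\omega^3|\le\epsilon^3+3(\omega-\epsilon)\sigma_2+6\sigma_3+6\sqrt\omega\,\eta\sqrt{\sigma_3}\ .
\end{equation}
Put $z=\sigma_1/3\in[0,\epsilon/3]$. Since $\sigma_2\le3z^2$, $\sigma_3\le z^3$ and $\omega>\epsilon$, the right-hand side is at most $\epsilon^3+g(z)$, where
\begin{equation}
g(z)=9(\omega-\epsilon)z^2+6z^3+6\sqrt\omega\,(\epsilon-3z)z^{3/2}\ .
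\end{equation}
The derivative factorizes:
\begin{equation}
g'(z)=9\sqrt z\,\big(\sqrt\omega-2\sqrt z\big)\Big[2\sqrt z\big(\sqrt\omega+\sqrt z\big)+\epsilon-3z\Big]\ .
\end{equation}
The condition $\omega\ge4/7$ says that $\epsilon/3\le\omega/4$, so $g'\ge0$ on the whole interval. Hence $g(z)\le g(\epsilon/3)=(\omega-\epsilon)\epsilon^2+\frac29\epsilon^3$, which proves Eq.~\eqref{eq:I5bound}.

Every step is an equality for the state~\eqref{eq:I5state}, provided that $\ket{000}$ is a closest product state. This is known~\cite{HS}, and the check is short. Let $(c_r,s_r)$ be the moduli of the amplitudes of the $r$-th factor of a product state. Use $\sqrt{\epsilon/3}\le\sqrt\omega/2$ and $s_is_j\le1-c_ic_j$. The modulus of the overlap, divided by $\sqrt\omega$, is then at most
\begin{equation}
c_1c_2c_3+\tfrac12(c_1s_2s_3+s_1c_2s_3+s_1s_2c_3)\le\tfrac12(c_1+c_2+c_3-c_1c_2c_3)\le1\ .
\end{equation}
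The last expression is affine in each $c_r$, so it suffices to check it at the corners of $[0,1]^3$.
\end{proof}

\textbf{Strongly entangled states.} Proposition~\ref{prop:simple} below complements this result with $|I_5|\le\omega$ and $I_5\ge1-3\epsilon$, valid for all $\omega$.

\section{Swap Tests on Separating Partitions}
\label{sec:swap}

For a general multi-invariant, parallel edges group the parties into blocks, and the grouping changes from vertex to vertex. We must therefore combine information about many different partitions, without losing a factor that grows with their number.

For a partition $P$ of the parties, let $\epsilon_P=1-\omega_P$ be the geometric entanglement when each block is treated as one party. Clearly $\epsilon_P\le\epsilon$. Let $F_L$ swap two copies of the block $L$, and define
\begin{equation}\label{eq:R}
\Pi_P=\prod_{L\in P}\frac{1+F_L}{2}\ ,\qquad R_P=\big\|(1-\Pi_P)\Psi^{\otimes2}\big\|^2=\mathbb E_S\big(1-\Tr\rho_S^2\big)\ ,
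\end{equation}
where $S$ is a uniformly random union of blocks. Thus $R_P$ is the rejection probability of the product test~\cite{HM} on the blocks of $P$.

\begin{proposition}\label{prop:swap}
Let $P_1,\dots,P_p$ be partitions such that any two parties lie in different blocks of at least $k$ of them. Then every pure state satisfies
\begin{align}
\sum_jR_{P_j}&\ge\frac k3\min\Big\{\epsilon,\frac15\Big\}\ ,\label{eq:swapA}\\
\sum_j\epsilon_{P_j}&\ge k\epsilon\,(1-8\sqrt\epsilon)\ .\label{eq:swapB}
\end{align}
\end{proposition}
\begin{proof}
We construct quantities $D_j$ whose sum is large, and then bound $D_j$ in terms of $R_{P_j}$ and of $\epsilon_{P_j}$.

\textbf{Step 1: the quantities $D_j$.} For each $T$ with $|T|\ge2$, choose two parties in $T$ and a set $\mathcal J(T)$ of exactly $k$ indices $j$ for which $P_j$ separates them. For $j\in\mathcal J(T)$, let $L$ be the block of $P_j$ containing the first of the two. Then $T'=T\cap L$ and $T''=T\setminus L$ are both nonempty. With $F$ the swap of all parties, define
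\begin{equation}
V_{j,T}:\mathcal K_T\to\mathcal H\otimes\mathcal H\ ,\qquad V_{j,T}\,\chi=\tfrac12(1-F_L)(1+F)\big(\chi\otimes\ket{\mathbf 0}\big)\ .
\end{equation}
The four terms lie in the orthogonal sectors labeled by $(T,\emptyset)$, $(\emptyset,T)$, $(T',T'')$ and $(T'',T')$. Each of these pairs has union $T$, so different $T$ give orthogonal ranges. Hence $V_j=\bigoplus_{T:\,j\in\mathcal J(T)}V_{j,T}$ is an isometry. It satisfies $\Pi_{P_j}V_j=0$ and $FV_j=V_j$. Put
\begin{equation}
D_j=\big\|V_j^\dagger\Psi^{\otimes2}\big\|^2=\sum_{T:\,j\in\mathcal J(T)}\big\|\sqrt\omega\,\Psi_T-\Psi_{T'}\otimes\Psi_{T''}\big\|^2\ .
\end{equation}
An unordered pair $\{T',T''\}$ determines $T$, so it arises from at most $k$ of the index pairs $(j,T)$. By Eq.~\eqref{eq:canonical},
\begin{equation}
\sum_T\sum_{j\in\mathcal J(T)}\omega\,a_T^2=k\omega\epsilon\ ,\qquad
\sum_T\sum_{j\in\mathcal J(T)}a_{T'}^2a_{T''}^2\le\frac{k\epsilon^2}{2}\ .
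\end{equation}
The triangle inequality now gives
\begin{equation}\label{eq:D}
\Big(\sum_jD_j\Big)^{1/2}\ge\sqrt{k\epsilon}\,\Big(\sqrt{1-\epsilon}-\sqrt{\epsilon/2}\Big)\ .
\end{equation}

\textbf{Step 2: Eq.~\eqref{eq:swapA} for $\epsilon\le1/5$.} Since $\Pi_{P_j}V_j=0$, we have $D_j\le R_{P_j}$. The bracket in Eq.~\eqref{eq:D} decreases with $\epsilon$. At $\epsilon=1/5$ it is positive, with square $\frac9{10}-\frac{2\sqrt2}{5}>\frac13$. This proves the claim.

\textbf{Step 3: Eq.~\eqref{eq:swapA} for $\epsilon\ge1/5$.} Let $f=\sum_jR_{P_j}$. We show that $f\ge k/15$ by induction on the sum of the ranks of the one-party density matrices, using the concavity that underlies Vidal's monotones~\cite{Vidal}. Step 2 covers $\epsilon=1/5$, so let $\epsilon>1/5$. Some $\rho_r$ then has an eigenvalue $\lambda\in(0,1)$. Let $Q$ project onto a corresponding eigenvector, and consider the unit vectors
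\begin{equation}
\Psi(u)=\sqrt{\frac u\lambda}\,Q\Psi+\sqrt{\frac{1-u}{1-\lambda}}\,(1-Q)\Psi\ ,\qquad 0\le u\le1\ ,
\end{equation}
so that $\Psi(\lambda)=\Psi$. If $r\notin S$, then $\rho_S$ is affine in $u$. Complementary subsystems have equal purities, so Eq.~\eqref{eq:R} shows that $f(\Psi(u))$ is concave in $u$.

Take the largest closed interval containing $\lambda$ on which $\epsilon(\Psi(u))\ge1/5$. By concavity, it suffices to bound $f$ at its two endpoints. At an endpoint in $(0,1)$, continuity gives $\epsilon=1/5$, and Step 2 applies. At $u=0$ or $u=1$, the rank of $\rho_r$ has dropped and no other rank has increased, so the induction hypothesis applies.

\textbf{Step 4: Eq.~\eqref{eq:swapB}.} Let $\alpha$ be the projection of $\Psi$ onto a closest $P_j$-product state. Set $\xi=\Psi-\alpha$ and $\beta=(\Psi+\alpha)/2$. Then $\|\xi\|^2=\epsilon_{P_j}\le\epsilon$, $\|\beta\|\le1$ and
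\begin{equation}
\Psi\otimes\Psi=\alpha\otimes\alpha+\beta\otimes\xi+\xi\otimes\beta\ .
\end{equation}
The vector $\alpha\otimes\alpha$ lies in the range of $\Pi_{P_j}$, and $FV_j=V_j$. Hence $V_j^\dagger\Psi^{\otimes2}=2V_j^\dagger(\beta\otimes\xi)$. Write $\beta=\beta_\emptyset\ket{\mathbf 0}+\beta'$. Since $\beta=\Psi-\xi/2$, we have $\|\beta'\|\le\frac32\sqrt\epsilon$. Also $2V_{j,T}^\dagger(\ket{\mathbf 0}\otimes\xi)=\xi_T$. Therefore
\begin{equation}
\sqrt{D_j}\le|\beta_\emptyset|\,\|\xi\|+2\|\beta'\|\,\|\xi\|\le(1+3\sqrt\epsilon)\sqrt{\epsilon_{P_j}}\ .
\end{equation}
Put $s=\sqrt\epsilon$. We may assume $s\le1/8$, since Eq.~\eqref{eq:swapB} is trivial otherwise. The bracket in Eq.~\eqref{eq:D} is at least $1-s-12s^2=(1+3s)(1-4s)$. Thus $\sum_j\epsilon_{P_j}\ge k\epsilon(1-4s)^2\ge k\epsilon(1-8s)$.
\end{proof}

\textbf{Logarithmically many cuts.} Label the parties by distinct words of a binary code of length $p=O(\log\tq)$ and distance at least $p/4$. Such codes exist by the Gilbert--Varshamov bound. Each coordinate defines a cut $S_j$, and Eq.~\eqref{eq:swapA} gives
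\begin{equation}
\frac1p\sum_{j=1}^p\big(1-\Tr\rho_{S_j}^2\big)\ge\frac16\min\Big\{\epsilon,\frac15\Big\}\ .
\end{equation}
Up to a constant factor, $O(\log\tq)$ fixed cuts can thus replace the $2^\tq$ subsystems of the product test.

\section{Generalization to Qudit Systems}
\label{sec:qudit}

We now treat an arbitrary multi-invariant. At a vertex $v$ of the replica graph, let $P_v$ be the partition that groups the colors leading to the same neighbor. Write $\epsilon_v=\epsilon_{P_v}$ and $\omega_v=1-\epsilon_v$. By Eq.~\eqref{eq:m}, any two parties are separated by $P_v$ for at least $m$ kets and at least $m$ bras.

\subsection{Robust Replica Criterion}

\begin{proposition}\label{prop:main}
For every multi-invariant of replica distance $m$ and every pure state,
\begin{align}
-\log|\cZ|&\ge\frac m{12}\min\Big\{\epsilon,\frac15\Big\}\ge\frac{m\epsilon}{60}\ ,\label{eq:mainA}\\
-\log|\cZ|&\ge m\epsilon\,(1-13\sqrt\epsilon)\ .\label{eq:mainB}
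\end{align}
Conversely, for every multi-invariant and every $\omega\in(0,1]$, there is a state with product overlap $\omega$ and $\cZ\ge\omega^m$. For $\omega\ge1/2$, it can be taken to be a state of qubits.
\end{proposition}
\begin{proof}
Let $X$ be a set of kets. Apply Lemma~\ref{lem:order} with the kets in $X$ first, then all bras, and then the other kets. Each ket contributes a factor $1$. Bra $y$ contributes $\lambda_{\max}(\rho_{S_y})^{1/2}\le(\Tr\rho_{S_y}^2)^{1/4}$, where $S_y=\{r:\Omega_r^{-1}(y)\in X\}$. Hence
\begin{equation}
-\log|\cZ|\ge\frac14\sum_y\big(1-\Tr\rho_{S_y}^2\big)\ .
\end{equation}
For uniformly random $X$, the set $S_y$ is a uniformly random union of blocks of $P_y$. Averaging gives $-\log|\cZ|\ge\frac14\sum_yR_{P_y}$. Eq.~\eqref{eq:swapA} with $k=m$ now proves Eq.~\eqref{eq:mainA}.

A single ordering loses a constant factor. To recover it, we interpolate between all orderings. The result, proved in Appendix~\ref{app:interp}, is the following bound.

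\begin{lemma}\label{lem:interp}
With the product taken over all $2N$ vertices,
\begin{equation}
|\cZ|\le\prod_v\sqrt{\omega_v}\,\Big[1+2\Big(\frac{\epsilon_v}{\omega_v}\Big)^{3/2}\Big]\ .
\end{equation}
\end{lemma}

Eq.~\eqref{eq:mainB} is trivial if $\sqrt\epsilon\ge1/13$. Otherwise $\epsilon_v\le\epsilon$ gives $\omega_v^{-3/2}\le5/4$, and the logarithm of the $v$-th factor is at most $-\frac12\epsilon_v(1-5\sqrt\epsilon)$. Eq.~\eqref{eq:swapB} with $k=2m$ then yields
\begin{equation}
-\log|\cZ|\ge m\epsilon\,(1-8\sqrt\epsilon)(1-5\sqrt\epsilon)\ge m\epsilon\,(1-13\sqrt\epsilon)\ .
\end{equation}

For the converse, let $r,s$ attain the minimum in Eq.~\eqref{eq:m}. Entangle only these two parties, with largest Schmidt weight $\omega$. The nontrivial cycles of $\Omega_r^{-1}\Omega_s$ have lengths $\ell_i\ge2$ with $\sum_i\ell_i=m$. Thus
\begin{equation}\label{eq:pair}
\cZ=\prod_i\Tr\rho_r^{\ell_i}\ge\omega^m\ .
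\end{equation}
For $\omega\ge1/2$, the two Schmidt weights $\omega$ and $\epsilon$ suffice.
\end{proof}

Since $-\log(1-\epsilon)\le\epsilon+\epsilon^2$ for $\epsilon\le1/2$, the worst case satisfies
\begin{equation}
\inf_{\Psi:\ \epsilon(\Psi)=\epsilon}\big(-\log|\cZ|\big)=m\epsilon\,\big(1+O(\sqrt\epsilon)\big)\ ,
\end{equation}
with an error term that is uniform over all multi-invariants. In the other direction, a value $|\cZ|\ge e^{-\gamma}$ with $\gamma<m/60$ certifies that $\epsilon\le12\gamma/m$. The case $\gamma=0$ is the criterion of Refs.~\cite{MY,CCL}.

\subsection{Simple Graphs and Strongly Entangled States}

For simple multi-invariants, the best linear comparison between $1-|\cZ|$ and $\epsilon$ can be found exactly.

\begin{proposition}\label{prop:simple}
For every simple multi-invariant and every pure state,
\begin{equation}\label{eq:simple}
\epsilon\le1-|\cZ|\le1-\mathrm{Re}\,\cZ\le N\epsilon\ .
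\end{equation}
For each simple multi-invariant, the constants $1$ and $N$ are the best dimension-independent constants in the comparison of $1-|\cZ|$ with $\epsilon$.
\end{proposition}
\begin{proof}
The first inequality says that $|\cZ|\le\omega$. We use an argument in the spirit of Finner's inequality~\cite{Finner}. Choose an adjacent ket $x$ and bra $y$. The graph is simple and bipartite, so their other $2\tq-2$ edges end at distinct vertices. Fix a basis label on every edge that meets neither $x$ nor $y$. Each remaining vertex $v$ then carries a scalar or a vector on a single leg. Call its norm $b_v$. As a function of the labels at $v$, this is a tensor with $\|b_v\|=1$.

Contracting $\Psi$ with unit vectors on all parties but one leaves a vector of norm at most $\sqrt\omega$. Applying this at $x$ and at $y$ bounds the term with the given labels by $\omega\prod_vb_v$. The sum of $\prod_vb_v$ over the labels is at most $1$ by Lemma~\ref{lem:order}. Hence $|\cZ|\le\omega$.

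For the last inequality, write $\Psi=\sqrt\omega\ket{\mathbf 0}+\phi$. Let $\Phi$ be the part of $\Psi^{\otimes N}$ with at least two factors $\phi$. In a simple graph, a nonempty subgraph without a vertex of degree one meets at least two kets and two bras. The loop expansion therefore gives $\cZ=\omega^N+\langle\Phi|\Omega_1\cdots\Omega_\tq|\Phi\rangle$. Since $\|\Phi\|^2=1-\omega^N-N\epsilon\omega^{N-1}$,
\begin{equation}
1-\mathrm{Re}\,\cZ\le2(1-\omega^N)-N\epsilon\omega^{N-1}=\epsilon\sum_{i=0}^{N-1}\big(\omega^i+\omega^{N-1-i}-\omega^{N-1}\big)\le N\epsilon\ .
\end{equation}
The last step uses $(1-\omega^i)(1-\omega^{N-1-i})\ge0$.

The constant $1$ is optimal because $1-|\cZ|\le1$, while $\epsilon$ can approach $1$. The constant $N$ is optimal because the qubit state in Eq.~\eqref{eq:pair} has $\cZ=1-N\epsilon+O(\epsilon^2)$.
\end{proof}

Eq.~\eqref{eq:mainA} does not force $\cZ$ to vanish as $\omega\to0$. Whether it does so can be read off from the graph.

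\begin{proposition}\label{prop:small}
If some vertex of the replica graph has $\tq$ distinct neighbors, then $|\cZ|\le\sqrt\omega$ for all states. Otherwise there are states with arbitrarily small $\omega$ and $\cZ\ge(2N)^{-2N}$.
\end{proposition}
\begin{proof}
In the first case, repeat the proof of $|\cZ|\le\omega$ with that vertex in place of the pair $x,y$. Its contraction with $\tq$ unit vectors has modulus at most $\sqrt\omega$.

In the second case, every $P_v$ has a block with at least two parties. In local dimension $d$, define the unit vectors
\begin{equation}
W_v=\bigotimes_{L\in P_v}\Big(\frac1{\sqrt d}\sum_{i=1}^d\ket i^{\otimes|L|}\Big)\ .
\end{equation}
Each has overlap of modulus at most $d^{-1/2}$ with any product state. A block at $v$ is also a block at the neighbor to which it leads, so the network with $W_v$ at $v$ contracts to $1$. Let $W=\sum_vW_v$ and $\Psi=W/\|W\|$. All entries are nonnegative, so $\cZ(W)\ge1$ and $1\le\|W\|\le2N$. Hence $\cZ(\Psi)\ge(2N)^{-2N}$, while $\omega\le4N^2/d$.
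\end{proof}

The second case does occur with distinct permutations. An example is $\Tr\rho_A^2\,\Tr\rho_B^2$ for three parties, with permutations $(12)$, $(34)$ and $\mathrm{id}$.

\subsection{Mixed States}

For a function $h$ of pure states, let $E_h(\rho)=\inf\sum_\ell p_\ell\,h(\psi_\ell)$ be its convex roof, where the infimum runs over the pure-state decompositions of $\rho$. Streltsov, Kampermann and Bru\ss~\cite{SKB} proved that the convex roof of $\epsilon$ is
\begin{equation}
E_G(\rho)=1-\max_{\rho'\ \text{fully separable}}\big\|\sqrt\rho\sqrt{\rho'}\big\|_1^2\ .
\end{equation}

\begin{proposition}\label{prop:mixed}
For every multi-invariant and every mixed state,
\begin{equation}
\big(1-e^{-m/60}\big)\,E_G(\rho)\le E_{1-|\cZ|}(\rho)\le2N\,E_G(\rho)\ .
\end{equation}
If $\cZ$ is simple, then $E_G\le E_{1-|\cZ|}\le NE_G$, with optimal constants. Likewise, $E_G\le E_{1-I_5}\le3E_G$, with optimal constants.
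\end{proposition}
\begin{proof}
Linear inequalities between pure-state functions pass to their convex roofs. By Eq.~\eqref{eq:mainA} and concavity, $1-|\cZ|\ge1-e^{-m\epsilon/60}\ge(1-e^{-m/60})\epsilon$. The unitary $\Omega_1\cdots\Omega_\tq$ fixes $\ket{\mathbf 0}^{\otimes N}$, so $|\cZ-\omega^N|\le1-\omega^N$. This gives $1-|\cZ|\le2(1-\omega^N)\le2N\epsilon$. The remaining inequalities follow from Proposition~\ref{prop:simple}. The pure states in Eq.~\eqref{eq:pair}, which have $\cZ>0$, show that the constants are optimal.
\end{proof}

In particular, if $E_{1-I_5}(\rho)\le\delta$, then some fully separable $\rho'$ satisfies $\frac12\|\rho-\rho'\|_1\le\sqrt\delta$. This follows from the inequality $\frac14\|\rho-\rho'\|_1^2\le1-\|\sqrt\rho\sqrt{\rho'}\|_1^2$~\cite{FvdG}.

\section{Illustration in Multi-Entropy}
\label{sec:multi}

The $n$-th R\'enyi multi-entropy~\cite{GKS}, with $n\ge2$, uses $N=n^{\tq-1}$ replicas labeled by $\mathbb Z_n^{\tq-1}$. One party is left unpermuted, and each other party is translated by one step along its own axis. We use the normalization
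\begin{equation}
S_n^{(\tq)}=-\frac{\log\big|\cZ_n^{(\tq)}\big|}{(n-1)\,n^{\tq-2}}\ .
\end{equation}
Distinct translations disagree on every replica, so $m=N$. Proposition~\ref{prop:main} gives
\begin{equation}
S_n^{(\tq)}\ge\frac n{n-1}\max\Big\{\frac\epsilon{60}\ ,\ \epsilon-13\epsilon^{3/2}\Big\}\ .
\end{equation}
The factor $m$ in Eq.~\eqref{eq:main} is essential here, because it cancels the exponentially large normalization. A small multi-entropy therefore implies closeness to a product state, uniformly in the number of parties and in $n$. The coefficient $n/(n-1)$ is attained as $\epsilon\to0$ by a single weakly entangled pair.

\section{Discussion and Conclusion}
\label{sec:discussion}

We have shown that the separability criterion $|\cZ|=1$ is stable for every multi-invariant with distinct permutations. The rate is set by the replica distance alone, and it is optimal to leading order in the geometric entanglement. For simple multi-invariants, which include all the examples listed in Ref.~\cite{MY}, the convex-roof criterion determines the infidelity with the separable states up to the optimal factor $N$.

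Several questions remain. We do not claim that the constants $60$ and $13$, or the exponent $3/2$, are optimal. The two-party states of Eq.~\eqref{eq:pair} suggest the sharper bound $|\cZ|\le(\omega^2+\epsilon^2)^{m/2}$ for $\omega\ge1/2$. It would be attained by every second R\'enyi multi-entropy, but we have not proved it. For $I_5$, the exact maximum at $\omega<4/7$ is open, as is its rate of decay as $\omega\to0$.

Finally, our mixed-state results compare two convex roofs and do not make either of them easy to compute. It would be useful to find equally dimension-independent bounds for criteria that are evaluated directly on copies of the mixed state, such as those of Ref.~\cite{Fraser}.

\appendix

\section{Proof of the Interpolation Bound}
\label{app:interp}

We prove Lemma~\ref{lem:interp} by the method of complex interpolation for families of norms~\cite{CCRSW}. Only the maximum principle is needed.

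At each vertex $v$, treat the blocks of $P_v$ as parties. Expand the tensor at $v$, which is $\Psi$ or $\Psi^*$, around its own closest $P_v$-product state $\ket{\mathbf 0_v}$. As in Eq.~\eqref{eq:canonical}, it takes the form
\begin{equation}
t_v\ket{\mathbf 0_v}+\sum_{U\subseteq P_v,\ |U|\ge2}\xi_{v,U}\ ,\qquad t_v=\sqrt{\omega_v}\ ,\qquad\sum_U\|\xi_{v,U}\|^2=\epsilon_v\ .
\end{equation}
The reference states at different vertices need not be related. A vertex with $\epsilon_v=0$ is left unchanged below and contributes a factor at most $1$. For the other vertices, put $\kappa_v=t_v/(2\sqrt{\epsilon_v})$.

For each pair $(v,U)$, choose two blocks in $U$. They lead to two distinct neighbors of $v$. Call $(v,U)$ \emph{active} for an ordering of the vertices if $v$ lies between these two neighbors. This happens for exactly one third of all orderings.

Divide the unit circle into $(2N)!$ equal arcs, one for each ordering. Let $h_{v,U}$ equal $\log\kappa_v$ on the arcs where $(v,U)$ is active, and $-\frac12\log\kappa_v$ on the others. It has mean zero. The function
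\begin{equation}
g_{v,U}(z)=\exp\int_0^{2\pi}\frac{e^{i\varphi}+z}{e^{i\varphi}-z}\,h_{v,U}(e^{i\varphi})\,\frac{d\varphi}{2\pi}
\end{equation}
is bounded and holomorphic in the unit disc, with $g_{v,U}(0)=1$. It extends continuously to the interior of each arc, where its modulus is $e^{h_{v,U}}$. Let $\cZ(z)$ be the contraction of the tensors
\begin{equation}
W_v(z)=t_v\ket{\mathbf 0_v}+\sum_Ug_{v,U}(z)\,\xi_{v,U}\ .
\end{equation}
The contraction is linear in each tensor, so $\cZ(z)$ is bounded and holomorphic, and $\cZ(0)=\cZ$. Such a function is the Poisson integral of its boundary values. It therefore suffices to bound it in the interior of each arc.

Fix a point $z$ in such an arc, and use the corresponding ordering in Lemma~\ref{lem:order}. Fix $v$ and drop it from the notation $t_v$, $\kappa_v$. The blocks of $P_v$ split into an earlier side and a later side. Write
\begin{equation}
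W_v(z)=t\ket{\mathbf 0_v}+W^{\rm act}+W^{\rm in}\ ,
\end{equation}
where the last two terms collect the active and inactive sets $U$. The components $\xi_{v,U}$ are mutually orthogonal, so
\begin{equation}
\|W^{\rm act}\|\le\kappa\sqrt{\epsilon_v}=\frac t2\ ,\qquad\|W^{\rm in}\|\le\sqrt{\epsilon_v/\kappa}\ .
\end{equation}
The vector $W^{\rm in}$ is orthogonal to $\ket{\mathbf 0_v}$. An active $U$ has a block on each side, so $W^{\rm act}$ is orthogonal to the reference state on \emph{each} side separately.

Take unit vectors $f$ and $f'$ on the two sides. Let $\cos\theta$ and $\cos\theta'$ be the moduli of their overlaps with the respective reference states, where $\theta,\theta'\in[0,\pi/2]$. If a side is empty, its angle is zero. Put $c=\cos\theta\cos\theta'$. Using $\sin\theta\sin\theta'\le1-c$ and $1-c^2\le2(1-c)$, we find
\begin{align}
|\langle f\otimes f'|W_v(z)\rangle|
&\le tc+\frac t2\sin\theta\sin\theta'+\sqrt{\epsilon_v/\kappa}\,\sqrt{1-c^2}\nonumber\\
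&\le t-\frac t2(1-c)+\sqrt{2\epsilon_v/\kappa}\,\sqrt{1-c}\nonumber\\
&\le t+\frac{\epsilon_v}{\kappa t}=\sqrt{\omega_v}\,\Big[1+2\Big(\frac{\epsilon_v}{\omega_v}\Big)^{3/2}\Big]\ .
\end{align}
The last inequality maximizes a quadratic in $\sqrt{1-c}$. This bounds $\|W_v(z)\|_\prec$ independently of the arc. Lemma~\ref{lem:order} bounds $|\cZ(z)|$ by the product of these factors, and the maximum principle gives the same bound at $z=0$. \qed

\end{document}
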